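\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sm}{\prec\prec}

\begin{document}

\title[Optimal Burkholder inequalities]{Optimal Burkholder inequalities in noncommutative symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute factors, the best constants in the noncommutative Burkholder inequalities for every pair $E,F$ of symmetric Banach function spaces with the Fatou property. No condition is placed on the Boyd indices. The conditioned Hardy space $\h_E$ is defined by a $K$-functional, and its norm reduces to the usual sum or intersection norm in the ranges where those are used. The inclusion $\h_E\subset F(\M)$ is governed by a Hardy operator with an iterated logarithm in its kernel, and the inclusion $E(\M)\subset\h_F$ by the Calder\'on operator. We also prove a pointwise estimate for singular values, which settles the upper Burkholder inequality in quasi-Banach symmetric spaces. It contains a geometric mean that is superfluous for classical martingales but cannot be dropped for matrix martingales.
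\end{abstract}

\maketitle

\section{Introduction}

Burkholder \cite{Bu} extended Rosenthal's inequalities for independent random variables to martingales. For $2\le p<\infty$, his result reads
\[
\|f\|_p\simeq_p\Big\|\Big(\sum_n\mathbb E_{n-1}|df_n|^2\Big)^{1/2}\Big\|_p+\Big(\sum_n\|df_n\|_p^p\Big)^{1/p}.
\]
Hitczenko \cite{Hi} showed that the best constant in the upper estimate has order $p/\log p$. A noncommutative martingale $x$ has two conditioned square functions, $s_c(x)$ and $s_r(x)$. Given a symmetric function space $E$ on $(0,\infty)$, there are two ways of combining them with the difference sequence $dx$:
\begin{align*}
\|x\|_{E,\cap}&=\max\big\{\|s_c(x)\|_{E},\ \|s_r(x)\|_{E},\ \|dx\|_{E(\M\overline\otimes\ell_\infty)}\big\},\\
\|x\|_{E,\Sigma}&=\inf_{x=x^c+x^r+x^d}\big\{\|s_c(x^c)\|_{E}+\|s_r(x^r)\|_{E}+\|dx^d\|_{E(\M\overline\otimes\ell_\infty)}\big\}.
\end{align*}
Junge and Xu \cite{JX} proved that $\|x\|_p$ is equivalent to $\|x\|_{L_p,\cap}$ for $2\le p<\infty$ and to $\|x\|_{L_p,\Sigma}$ for $1<p<2$.

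Let $p_E\le q_E$ be the Boyd indices of $E$. Dirksen \cite{Di} obtained $\|x\|_E\simeq_E\|x\|_{E,\cap}$ for $2<p_E\le q_E<\infty$. The main theorem of Randrianantoanina and Wu \cite{RW} adds $\|x\|_E\simeq_E\|x\|_{E,\Sigma}$ for $1<p_E\le q_E<2$. With Xu \cite{RWX}, they extended these results to interpolation spaces for $(L_2,L_q)$, $q<\infty$, and $(L_p,L_2)$, $p>1$, respectively. Cadilhac \cite{Ca1} treated Khintchine inequalities on both sides of $L_2$ at once, by means of decompositions that do not depend on the space. Cadilhac and Ricard \cite{CR} developed this method for sums of free variables and used it to interpolate Burkholder's inequalities; they report that Randrianantoanina and Xu also obtained these martingale inequalities.

On the quantitative side, Randrianantoanina \cite{R1} found the orders of the best $L_p$-constants, except for the upper estimate as $p\to\infty$. That case was recently settled by Jiao, Os\c{e}kowski, Wu and Zuo \cite{JOWZ}, who obtained the order $p/\log p$. Jiao, Sukochev, Wu and Zanin \cite{JSWZ} proved distributional forms of the Stein, dual Doob and Burkholder--Gundy inequalities in terms of the Hardy and Calder\'on operators. For independent random variables, the best Rosenthal constant in a symmetric space is comparable to the norm of the Kruglov operator \cite{AS}.

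We solve the corresponding problem for Burkholder's inequalities, for all symmetric spaces and with different spaces allowed on the two sides. Neither of the two expressions above can serve for all $E$ (see Theorem~\ref{closed}), so we use the following one. Let $\h_1$ and $\h_\infty$ be the spaces with norms $\|\cdot\|_{L_1,\Sigma}$ and $\|\cdot\|_{L_\infty,\cap}$, and put
\[
\int_0^tk_x(s)\,ds=K(x,t;\h_1,\h_\infty),\qquad\|x\|_{\h_E}=\|k_x\|_E .
\]
This norm is equivalent to $\|x\|_{E,\Sigma}$ if $E\in\Int(L_1,L_2)$ and to $\|x\|_{E,\cap}$ if $E\in\Int(L_2,L_\infty)$. It therefore extends the norms of \cite{RW,RWX}. Consider the operators
\begin{equation}\label{TS}
Tf(t)=\int_t^\infty\frac{f(s)}{\log(\ee+\log(s/t))}\,\frac{ds}{s},\qquad Sf(t)=\int_0^\infty\frac{f(s)}{s+t}\,ds .
\end{equation}
Our main result, Theorem~\ref{main}, states that the best constants in
\begin{equation}\label{two}
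\|x\|_{F(\M)}\le\alpha(E,F)\|x\|_{\h_E},\qquad\|x\|_{\h_F}\le\beta(E,F)\|x\|_{E(\M)},
\end{equation}
taken over all filtered semifinite von Neumann algebras, satisfy
\[
\alpha(E,F)\simeq\|T\|_{E\to F},\qquad\beta(E,F)\simeq\|S\|_{E\to F}
\]
with absolute constants. This decides for which pairs each inequality holds. For $E=F$ it shows that $E(\M)=\h_E(\M)$ exactly when $1<p_E\le q_E<\infty$. For $E=F=L_p$ it gives back the order $p/\log p$.

The upper estimate also has a pointwise form. If $\rho_x$ is the maximum of the singular value functions of $s_c(x)$, $s_r(x)$ and $dx$, then
\begin{equation}\label{point}
\mu_{13t}(x)\lesssim\exp\Big(\frac1t\int_0^t\log\rho_x(s)\,ds\Big)+T\rho_x(t),\qquad t>0.
\end{equation}
The second term is attained by classical martingales, for any prescribed profile. The first can be removed in the commutative case, and we show by an example that it cannot be removed in general. As far as we know, the role of $T$ is new even for classical martingales.

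The proof of \eqref{point} applies a Bennett type inequality to differences of martingales stopped at dyadic levels. This is the scheme used in \cite{JOWZ} for $L_p$-norms. The new point is a determinant estimate for Cuculescu's projections, which lets us measure the stopping errors by their rank rather than by an $L_p$-norm. The upper bound for $\beta(E,F)$ is obtained by extrapolation from \cite{R1}, in the spirit of \cite{JSWZ}.

Section~2 contains the definitions, the stopping argument and two decomposition lemmas. The main results are stated and proved in Section~3. Section~4 gives the counterexample and some applications.

\section{Definitions and preliminary results}

The letter $C$ and the symbols $\lesssim$, $\simeq$ refer to absolute constants, unless a subscript indicates otherwise.

\subsection{Noncommutative spaces}
Let $\M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. We write $\mu(z)$ for the singular value function of a measurable operator $z$ (see \cite{FK}) and $\rk z$ for the trace of the support of $|z|$. The rank is subadditive, $\rk z=\rk z^*$, and
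\[
\mu_{s+t}(y+z)\le\mu_s(y)+\mu_t(z),\qquad\mu_t(z)=0\quad\text{for }t\ge\rk z .
\]
The notation $f\sm g$ means that $\int_0^t\mu(f)\le\int_0^t\mu(g)$ for all $t>0$.

By a \emph{symmetric space} we mean a symmetric Banach function space $E$ on $(0,\infty)$ with the Fatou property. Then $f\sm g$ implies $\|f\|_E\le\|g\|_E$, and the dilation $D_sf(t)=f(t/s)$ has norm at most $\max\{1,s\}$; see \cite{BS}. Quasi-Banach spaces will be mentioned explicitly. The space $E(\M)$ is normed by $\|z\|_E=\|\mu(z)\|_E$.

We need two known facts about finite traces. The second is a form of Lieb's concavity theorem.

\begin{lemma}\label{trace}
Let $\tau(1)<\infty$, and let $B\in\M$ be positive and invertible.
\begin{enumerate}[{\rm(i)}]
\item If $p$ is a projection, $B\ge p$ and $q=1-p$, then $\tau(\log B)\ge\tau(\log(qBq))$, the last logarithm being taken in $q\M q$.
\item If $\E$ is a trace preserving conditional expectation and $H=H^*=\E H\in\M$, then $\tau\exp(H+\log B)\le\tau\exp(H+\log\E B)$.
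\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\nu=(qBq)^{-1}qBp$. Then
\[
(1-\nu)^*B(1-\nu)=(p-\nu)^*B(p-\nu)+qBq .
\]
The first summand lies in $p\M p$ and dominates $(p-\nu)^*p(p-\nu)=p$. The Fuglede--Kadison determinant $\exp\tau(\log|z|)$ is multiplicative on invertible elements \cite{FuK}. It equals $1$ at $1-\nu$, since the unitary $p-q$ conjugates $1-\nu$ to its inverse $1+\nu$. Taking determinants gives (i).

(ii) The relative entropy $D(a|b)=\tau(a\log a-a\log b-a+b)$ is nonnegative and satisfies $D(\E a|\E b)\le D(a|b)$; see \cite{OP}. With $a=\exp(H+\log B)$ and $b=\exp(H+\log\E B)$, a direct computation gives
\[
\tau(b)-\tau(a)=D(\E a|b)+D(a|B)-D(\E a|\E B)\ge0.\qedhere
\]
\end{proof}

\subsection{Function spaces and interpolation}
The operators in \eqref{TS} will be applied to nonnegative decreasing functions, and $\|T\|_{E\to F}$, $\|S\|_{E\to F}$ are computed on such functions. Within a factor $2$, $Sf(t)$ equals $t^{-1}\int_0^tf+\int_t^\infty f(s)\,ds/s$. By Boyd's theorem, $S$ is bounded on $E$ if and only if $1<p_E\le q_E<\infty$ \cite{BS}. Put
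\[
Gf(t)=\exp\Big(\frac1t\int_0^t\log f\Big),\qquad\psi(v)=\int_0^v\frac{du}{\log(\ee+u)}\simeq\frac{v}{\log(\ee+v)} .
\]
The function $\psi$ is increasing, concave and subadditive, and
\begin{equation}\label{layer}
Tf(t)=\int_0^\infty f(\ee^vt)\,d\psi(v)=\int_0^\infty\psi\Big(\log^+\frac{|\{f>\lambda\}|}{t}\Big)\,d\lambda .
\end{equation}
In particular,
\begin{equation}\label{lowT}
Tf(t)\ge\psi(v)f(\ee^vt),\qquad v>0 .
\end{equation}

\begin{lemma}\label{ops}
Let $f,g\ge0$ be decreasing.
\begin{enumerate}[{\rm(i)}]
\item If $f\in L_1+L_\infty$, then $Gf$ is decreasing, $f(t)\le Gf(t)\le t^{-1}\int_0^tf$, and $TGf\le Gf+Tf$.
\item We have $Tf\le2Sf$ and $\|Tf\|_p\le p\|f\|_p$ for $1\le p<\infty$. If $f\sm g$, then $Tf\sm Tg$.
\item On a symmetric quasi-Banach function space $E$, the map $G$ is always bounded, and $T$ is bounded if and only if $q_E<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
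In (i), only the last inequality needs an argument. For $s>t$, the arithmetic-geometric mean inequality gives $Gf(s)\le s^{-1}\big(tGf(t)+\int_t^sf\big)$. Insert this in \eqref{TS} and use Fubini's theorem, noting that $1/\log(\ee+\log(s/t))$ is at most $1$ and decreases in $s$.

Part (ii) follows from \eqref{TS} and the first formula in \eqref{layer}.

For (iii), we have for any $M>1$
\[
Gf(t)\le\prod_{j\ge1}f(2^{-j}t)^{2^{-j}}\le M^2\sum_{j\ge1}M^{-j}f(2^{-j}t).
\]
The last series defines a bounded operator on $E$ when $M$ is large. If $q_E<\infty$, then $\|D_{2^{-j}}\|$ decays geometrically, and $Tf\le\sum_{j\ge0}D_{2^{-j}}f$ shows that $T$ is bounded. Conversely, if $T$ is bounded, \eqref{lowT} gives $\|D_{\ee^{-v}}\|<1$ for large $v$, so $q_E<\infty$.
\end{proof}

Recall that $K(x,t;X_0,X_1)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}:x=x_0+x_1\}$. For decreasing $f\ge0$, Holmstedt's formulas \cite{BS} read
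\begin{equation}\label{holm}
\begin{gathered}
K(f,\sqrt t;L_1,L_2)\simeq\int_0^tf+\Big(t\int_t^\infty f^2\Big)^{1/2},\\
K(f,\sqrt t;L_2,L_\infty)\simeq\Big(\int_0^tf^2\Big)^{1/2}.
\end{gathered}
\end{equation}
We write $E\in\Int(L_p,L_q)$ if $E$ is an interpolation space for this couple. In that case $K(f,\cdot\,;L_p,L_q)\le K(g,\cdot\,;L_p,L_q)$ implies $\|f\|_E\lesssim_E\|g\|_E$, by Sparr's theorem \cite{Sp}.

\subsection{Noncommutative martingales}
Let $(\M_n)_{n\ge1}$ be an increasing sequence of von Neumann subalgebras with weak*-dense union and trace preserving conditional expectations $\E_n$. We set $\M_0=\M_1$ and $\E_0=\E_1$. For a martingale $x=(x_n)$, let $dx_1=x_1$, $dx_n=x_n-x_{n-1}$, and $\|x\|_{E(\M)}=\sup_n\|x_n\|_E$. An operator $x$ is identified with the martingale $(\E_nx)$. We regard $dx$ as affiliated with $\M\overline\otimes\ell_\infty$, and put
\begin{gather*}
s_c(x)=\Big(\sum_n\E_{n-1}|dx_n|^2\Big)^{1/2},\qquad s_r(x)=s_c(x^*),\\
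\rho_x=\max\{\mu(s_c(x)),\,\mu(s_r(x)),\,\mu(dx)\}.
\end{gather*}
By \cite{Ju}, $s_c(x)$ is the modulus of a linear function of $x$. Hence $x\mapsto\int_0^t\mu(s_c(x))$ is a seminorm.

We call $x$ \emph{elementary} if $x\in e_0\M_Ne_0$ for some $N$ and some projection $e_0\in\M_1$ of finite trace. When working with such an $x$ we replace $\M$ by $e_0\M_Ne_0$, so that the trace and the filtration are finite. The infimum in $\|x\|_{E,\Sigma}$ is then taken over elementary martingales.

For $1\le p<\infty$, let $\h_p$ be the conditioned Hardy space of \cite{JX}. It is the sum of the column, row and diagonal spaces if $p<2$, and their intersection if $p\ge2$. Let $\h_\infty$ be the Banach space of martingales with $\|x\|_{\h_\infty}=\|\rho_x\|_\infty<\infty$. Elementary martingales are dense in $\h_p$ and $L_p(\M)$ for $p<\infty$, and $x\mapsto e_0x_Ne_0$ is contractive on all these spaces. For elementary $x$ and $p<2$ we have $\|x\|_{\h_p}=\|x\|_{L_p,\Sigma}$. Indeed, one can compress a given decomposition, approximate its column and row parts, and put the error into the diagonal part, whose norm on $e_0\M_Ne_0$ is at most $2N\|\cdot\|_p$.

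We use two known martingale inequalities. The first is
\begin{equation}\label{h1}
\|x\|_1\lesssim\|x\|_{\h_1};
\end{equation}
see \cite{PX,JX}. The second is from \cite[Section~4]{R1}: there is an absolute $p_0\ge2$ such that, for elementary $x$ and $1/p+1/p'=1$,
\begin{equation}\label{orders}
\|x\|_{\h_p}\lesssim\max\{p,p'\}\|x\|_p\qquad\text{whenever }p_0\le\max\{p,p'\}<\infty .
\end{equation}

\begin{definition}
For $x\in\h_1+\h_\infty$, write $K(x,t)=K(x,t;\h_1,\h_\infty)$. This function of $t$ is concave, and it vanishes at $0^+$ because $\h_1\cap\h_\infty$ is dense in $\h_1$. Thus $K(x,t)=\int_0^tk_x$ for a decreasing function $k_x\ge0$. We set
\[
\h_E(\M)=\{x\in\h_1+\h_\infty:k_x\in E\},\qquad\|x\|_{\h_E}=\|k_x\|_E .
\]
\end{definition}

Note that $k_{x+y}\sm k_x+k_y$ and $\|k_x\|_1\le\|x\|_{\h_1}$.

For an adapted sequence $(z_n)$, put $z_1^\circ=z_1$ and $z_n^\circ=z_n-\E_{n-1}z_n$ for $n\ge2$. These are martingale differences, and $\E_{n-1}|z_n^\circ|^2\le\E_{n-1}|z_n|^2$. To \emph{split $dx$ at level $\lambda$} means to write $dx_n=u_n+v_n$ with $u_n=dx_n\chi_{[0,\lambda]}(|dx_n|)$. Then $dx_n=u_n^\circ+v_n^\circ$, $|u_n|^2\le|dx_n|^2$ and $|u_n^*|^2\le|dx_n^*|^2$.

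The next estimate is essentially the Bennett type inequality of \cite[Section~3]{JOWZ}. We include a proof, which uses Lieb's theorem as in Tropp's matrix Freedman inequality \cite{Tr}.

\begin{lemma}\label{bennett}
Let $w$ be elementary with $\|w\|_{\h_\infty}\le1$, and let $r>0$. Assume either that $\|w\|_1\le r$, or that $w=w'+w''$ with $\|w'\|_2^2\le r$ and $\rk w''\le r$. Then
\begin{equation}\label{ben}
\mu_t(w)\lesssim1+\psi(\log^+(r/t)),\qquad t>0 .
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{ben} with $r=\|w\|_2^2$. After removing $dw_1$ and taking real and imaginary parts, we may assume that $w=w^*$ and $w_1=0$. Put
\[
L=\log^+(r/t),\quad\gamma=\ee+L,\quad\theta=\log\gamma,\quad\Delta_n=\E_{n-1}(dw_n^2).
\]
Since $\ee^{\theta s}\le1+\theta s+\gamma s^2$ for $|s|\le1$, we have $\log\E_{n-1}\ee^{\theta dw_n}\le\gamma\Delta_n$. Let $H_n=\theta w_n-\gamma\sum_{k\le n}\Delta_k$. Lemma~\ref{trace}(ii), with $H=H_{n-1}-\gamma\Delta_n$ and $B=\ee^{\theta dw_n}$, yields $\tau(\ee^{H_n})\le\tau(\ee^{H_{n-1}})$. Therefore
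\[
\tau(\ee^{H_N}-1-H_N)\le-\tau(H_N)=\gamma r .
\]
Take $v=L+\log(4\gamma)\ge2$, so that $\ee^v-1-v\ge\ee^v/2$. As $\theta w\le H_N+\gamma$, we get
\[
\tau\big(\chi_{(v+\gamma,\infty)}(\theta w)\big)\le\tau\big(\chi_{(v,\infty)}(H_N)\big)\le2\gamma r\ee^{-v}\le t/2 .
\]
The same holds for $-w$. Hence $\mu_t(w)\le(v+\gamma)/\theta\lesssim1+\psi(L)$.

Integrate the fourth power of this bound over $(0,\|w\|_2^2)$, and use $\mu_t(w)^4\lesssim\mu_t(w)^2$ for larger $t$. This gives $\|w\|_4^4\lesssim\|w\|_2^2$. Under the first assumption of the lemma,
\[
\|w\|_2^2\le\|w\|_1^{2/3}\|w\|_4^{4/3}\lesssim r^{2/3}\|w\|_2^{2/3}.
\]
Under the second, let $e$ be the support of $|w''|$. Then
\[
\|w\|_2\le\|w'(1-e)\|_2+\|we\|_2\lesssim r^{1/2}+r^{1/4}\|w\|_2^{1/2}.
\]
In both cases $\|w\|_2^2\lesssim r$, and \eqref{ben} follows.
\end{proof}

We come to the main tool. Cuculescu's projections \cite{Cu} have been used to produce bounded conditioned square functions in \cite{R2} and \cite{JOWZ}, and Step~2 below follows those constructions. The estimate by the geometric mean in Step~1 is what leads to pointwise results.

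\begin{lemma}\label{stop}
Let $\tau(1)<\infty$ and $0\le\Delta_n\in\M_{n-1}$ for $1\le n\le N$. Put $A=\sum_n\Delta_n$ and $\sigma=\mu(A^{1/2})$, and suppose that $G\sigma(t)<\lambda$. Then there are contractions $a_n\in\M_{n-1}$ and a projection $e$ such that
\begin{equation}\label{stop1}
a_ne=e,\qquad\tau(1-e)\le2t,\qquad\sum_na_n^*\Delta_na_n\le5\lambda^2 .
\end{equation}
Moreover,
\begin{equation}\label{stop2}
\Big\|\Big(\sum_n(1-a_n)^*\Delta_n(1-a_n)\Big)^{1/2}\Big\|_1\lesssim t\lambda+\int_0^t\sigma .
\end{equation}
\end{lemma}

\begin{proof}
We may take $\lambda=1$.

\emph{Step 1.} Put $A_n=\sum_{k\le n}\Delta_k$, $q_0=1$, and
\[
q_n=q_{n-1}\chi_{[0,1]}(q_{n-1}A_nq_{n-1})\in\M_{n-1},\qquad p_n=q_{n-1}-q_n .
\]
Then
\begin{equation}\label{cuc}
q_{n-1}A_nq_{n-1}=q_nA_nq_n+p_nA_np_n,\quad q_nA_nq_n\le q_n,\quad p_nA_np_n\ge p_n .
\end{equation}
Let $P_n=p_n+\dots+p_N$ and $P=P_1=1-q_N$. We claim that $\tau(P)\le t$.

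Since $P_n\le q_{n-1}$ and $A\ge A_n$, \eqref{cuc} gives $P_n(A+\varepsilon)P_n\ge p_n$ for $\varepsilon>0$. By Lemma~\ref{trace}(i), applied in $P_n\M P_n$, the numbers $\tau(\log(P_n(A+\varepsilon)P_n))$ decrease with $n$, down to $0$ for $n=N+1$. As $\mu(PAP)\le\sigma^2$, it follows that
\[
0\le\tau\big(\log(P(A+\varepsilon)P)\big)\le\int_0^{\tau(P)}\log(\sigma^2+\varepsilon).
\]
If $P\ne0$, letting $\varepsilon\to0$ gives $G\sigma(\tau(P))\ge1>G\sigma(t)$. This proves the claim.

\emph{Step 2.} Put $\Delta_n'=q_n\Delta_nq_n\le1$, $A_n'=\sum_{k\le n}\Delta_k'$ and $A'=A_N'$. We have
\[
q_NA'q_N=q_NAq_N\le1,\qquad p_kA'p_k=p_kA_{k-1}p_k\le p_k .
\]
Hence $A'\le2+2PA'P$ and $\tau(PA'P)\le t$. Construct $q_n',p_n'$ from $(A_n')$ as in Step~1, with $[0,4]$ in place of $[0,1]$. Then
\[
4\tau(1-q_N')\le\sum_n\tau(p_n'A_n')\le\tau((1-q_N')A')\le2\tau(1-q_N')+2t,
\]
so $\tau(1-q_N')\le t$. Set $a_n=q_nq_{n-1}'$ and $e=q_N\wedge q_N'$. The first two assertions of \eqref{stop1} are clear. The analogue of \eqref{cuc} gives, by telescoping,
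\[
\sum_na_n^*\Delta_na_n=\sum_nq_{n-1}'\Delta_n'q_{n-1}'=q_N'A'q_N'+\sum_np_n'A_n'p_n'\le5,
\]
because $p_n'A_n'p_n'\le p_n'A_{n-1}'p_n'+p_n'\le5p_n'$.

Finally, the sum in \eqref{stop2} is at most $2A+10$ and vanishes on $e$. Its square root thus has singular value function at most $(2\sigma^2+10)^{1/2}\chi_{(0,2t)}$.
\end{proof}

\begin{proposition}\label{trunc}
Let $x$ be elementary and $G\rho_x(t)<\lambda$. There is an elementary martingale $y$ such that:
\begin{enumerate}[{\rm(i)}]
\item $\|y\|_{\h_\infty}\le3\lambda$;
\item $\|x-y\|_{\h_1}\lesssim t\lambda+\int_0^t\rho_x$;
\item $x-y=z'+z''$, where $\|z'\|_2^2\le5\lambda^2t$ and $\rk z''\le5t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{stop} to $(\E_{n-1}|dx_n|^2)$ to get $(a_n)$ and $e$. Apply it to $(\E_{n-1}|dx_n^*|^2)$ to get $(b_n)$ and $e'$. Split $dx_n=u_n+v_n$ at level $\lambda$. Since $\mu_t(dx)<\lambda$, we have $\sum_n\rk v_n\le t$ and $\sum_n\|v_n\|_1\le\int_0^t\rho_x$.

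Define $dy_n=b_n^*u_n^\circ a_n$. Then (i) follows from \eqref{stop1}. Also,
\begin{equation}\label{three}
dx_n-dy_n=dx_n(1-a_n)+(1-b_n)^*dx_na_n+b_n^*v_n^\circ a_n .
\end{equation}
Estimate these three martingale difference sequences in the column, row and diagonal norms respectively, using \eqref{stop2} for the first two. This gives (ii).

The sums over $n$ of the first two terms in \eqref{three} have rank at most $2t$ each, and $\sum_nb_n^*v_na_n$ has rank at most $t$. What remains is
\[
z'=-\sum_{n\ge2}b_n^*\E_{n-1}(v_n)a_n .
\]
Let $l_n$ be the left support of $v_n$, so that $v_n=l_ndx_n$. Let $X_n$ be the row matrix $(l_nb_n,\ -dx_na_n)$. The matrix $\sum_{n\ge2}\E_{n-1}(X_n^*X_n)$ is positive, its upper right entry is $z'$, and its lower right entry is at most $5\lambda^2$. Hence $z'z'^*\le5\lambda^2\sum_nb_n^*\E_{n-1}(l_n)b_n$. Taking traces gives (iii).
\end{proof}

\begin{corollary}\label{kest}
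Let $x$ be elementary, and let $\sigma$ be any one of $\mu(s_c(x))$, $\mu(s_r(x))$, $\mu(dx)$. Then
\[
k_x\sm C\rho_x\qquad\text{and}\qquad K(k_x,\cdot\,;L_1,L_2)\lesssim K(\sigma,\cdot\,;L_1,L_2).
\]
\end{corollary}

\begin{proof}
Let $x\neq0$. Proposition~\ref{trunc} with $\lambda=\frac2t\int_0^t\rho_x$ gives the first assertion. In particular, $\|k_z\|_2\lesssim\|z\|_2$ for elementary $z$. By \eqref{holm}, the second assertion follows if, with $\lambda=\frac2t\int_0^t\sigma$, we find $x=x'+x''$ such that
\[
\|x'\|_{\h_1}\lesssim t\lambda,\qquad\|x''\|_2^2\lesssim t\lambda^2+\int_t^\infty\sigma^2 .
\]
If $\sigma=\mu(dx)$, split $dx$ at level $\lambda$ and take $dx_n'=v_n^\circ$, $dx_n''=u_n^\circ$. If $\sigma=\mu(s_c(x))$, use Lemma~\ref{stop} and take $dx_n''=dx_na_n$. The bound for $x'$ is \eqref{stop2}. The operator $B=s_c(x'')^2$ satisfies $B\le5\lambda^2$ and $eBe=es_c(x)^2e$. Therefore
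\[
\|x''\|_2^2=\tau(B(1-e))+\tau(eBe)\le10\lambda^2t+\int_0^\infty\min\{5\lambda^2,\sigma^2\},
\]
as required. The row case follows by taking adjoints.
\end{proof}

An \emph{$r$-block} is an elementary martingale $w$ with $\|w\|_{\h_\infty}\le1$ and $\|w\|_{\h_1}\le r$. It satisfies $k_w\sm\chi_{(0,r)}$. The next lemma is a finite version of the strong fundamental lemma of interpolation theory (see \cite{BK}).

\begin{lemma}\label{blocks}
Every elementary $x$ is a finite sum $\sum_j\lambda_jw^j$, where $\lambda_j>0$, each $w^j$ is an $r_j$-block, and $\sum_j\lambda_j\chi_{(0,r_j)}\sm18k_x$.
\end{lemma}

\begin{proof}
Let $x\ne0$, $\varphi=K(x,\cdot)$ and $t_0=\tau(1)$. Since $\|\cdot\|_{\h_1}\le t_0\|\cdot\|_{\h_\infty}$, we have $\varphi(t)=\|x\|_{\h_1}$ for $t\ge t_0$. The unit ball of $\h_\infty$ is bounded in $\M$, so $L_1$-convergence in it implies $L_2$-convergence. Thus this ball is closed in $L_1(\M)$. By \eqref{h1}, it follows that $\varphi(t)/t\uparrow\|x\|_{\h_\infty}$ as $t\downarrow0$.

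Given $t_j$, put $\alpha_j=\varphi(t_j)$ and $\beta_j=\varphi(t_j)/t_j$. If $\|x\|_{\h_\infty}\le2\beta_j$, stop and set $J=j$, $t_{J+1}=0$, $\beta_{J+1}=2\beta_J$. Otherwise let $t_{j+1}$ be the largest $t$ with $\varphi(t)\le\alpha_j/2$ and $\varphi(t)/t\ge2\beta_j$. One of these two inequalities is then an equality. The process stops because $\beta_j\le\|x\|_{\h_\infty}$.

Let $y^0=0$ and $y^{J+1}=x$. For $1\le j\le J$, choose an elementary $y^j$ with $\|x-y^j\|_{\h_1}\le2\alpha_j$ and $\|y^j\|_{\h_\infty}\le2\beta_j$. Put $\lambda_j=3\beta_{j+1}$ and $r_j=\alpha_j/\beta_{j+1}$. Then $w^j=(y^{j+1}-y^j)/\lambda_j$ is an $r_j$-block for $0\le j\le J$.

If $t_{i+1}<t\le t_i$, each of the quantities
\[
\sum_{j>i}\alpha_j,\qquad\sum_{j<i}t\beta_{j+1},\qquad\min\{\alpha_i,t\beta_{i+1}\}
\]
is at most $2\varphi(t)$. If $t>t_0$, then $\sum_j\alpha_j\le2\varphi(t)$. Hence $\sum_j\lambda_j\min\{t,r_j\}\le18\varphi(t)$ for all $t$.
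\end{proof}

The last lemma adapts to martingales a truncation of decompositions that is used for free variables in \cite[Section~3.2]{CR}.

\begin{lemma}\label{split}
Every elementary $x$ is a sum $x^c+x^r+x^d$ of elementary martingales such that each of $\mu(s_c(x^c))$, $\mu(s_r(x^r))$, $\mu(dx^d)$ is submajorized by $Ck_x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{blocks}, it suffices to decompose a $t$-block $w$ so that the three functions are bounded by $C$ and have integrals at most $Ct$. Start with an elementary decomposition $w=z^c+z^r+z^d$ for which
\[
\|s_c(z^c)\|_1+\|s_r(z^r)\|_1+\|dz^d\|_1\le2t .
\]
Apply Lemma~\ref{stop} with $\lambda=4$ to $\Delta_n=\E_{n-1}(|dz_n^c|^2+|dw_n|^2)$. This is allowed because $\sigma\le1+\mu(s_c(z^c))$, so that $G\sigma(t)\le3$. We obtain $(a_n)$ and $e$. The row version gives $(b_n)$ and $e'$. Then $dw_n=dy_n^c+dy_n^r+b_n^*dz_n^da_n$, where
\[
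dy_n^c=dw_n(1-a_n)+b_n^*dz_n^ca_n,\qquad dy_n^r=(1-b_n)^*dw_na_n+b_n^*dz_n^ra_n .
\]
By \eqref{stop1}, $\|s_c(y^c)\|_\infty\lesssim1$. Since $dy_n^ce=b_n^*dz_n^ce$, we also have $es_c(y^c)^2e\le es_c(z^c)^2e$. Hence
\[
\|s_c(y^c)\|_1\lesssim\tau(1-e)+\|s_c(z^c)\|_1\lesssim t .
\]
The same two bounds hold for $s_r(y^r)$.

Split $dy_n^c=u_n+v_n$ at level $1$ and put $dw_n^c=u_n^\circ$. Then $s_c(w^c)^2\le s_c(y^c)^2$, $\|dw^c\|_\infty\le2$, and
\[
\|dy^c-dw^c\|_1\le2\sum_n\|dy_n^c\|_2^2=2\|s_c(y^c)\|_2^2\lesssim t .
\]
Define $w^r$ from $y^r$ in the same way. Then $w^d=w-w^c-w^r$ satisfies $\|dw^d\|_\infty\le5$ and $\|dw^d\|_1\lesssim t$.
\end{proof}

\section{Burkholder's inequalities in symmetric spaces}

Recall that $\alpha(E,F)$ and $\beta(E,F)$ denote the best constants in \eqref{two}, possibly infinite. Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}[{\rm(i)}]
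\item If $x\in\h_1+\h_\infty$, then $\mu(x_n)\sm C\,Tk_x$ for every $n$.
\item If $x\in L_1(\M)+\M$ and $S\mu(x)\in L_1+L_\infty$, then $x\in\h_1+\h_\infty$ and $k_x\sm C\,S\mu(x)$.
\item For all symmetric spaces $E$ and $F$,
\[
\alpha(E,F)\simeq\|T\|_{E\to F},\qquad\beta(E,F)\simeq\|S\|_{E\to F}.
\]
The lower bounds already hold for elementary martingales, on commutative algebras for $\alpha$ and on matrix algebras for $\beta$.
\end{enumerate}
In particular, $E(\M)=\h_E(\M)$ with constants independent of the filtered algebra if and only if $1<p_E\le q_E<\infty$.
\end{theorem}

The next theorem identifies the norm of $\h_E$ in the two classical ranges. Together with Theorem~\ref{main}, it contains the norm equivalences of \cite[Theorem~3.1]{RW}. The sufficiency in (iii) is due to \cite{RWX}.

\begin{theorem}\label{closed}
Let $E$ be a symmetric space. The following assertions refer to all elementary martingales over all filtered algebras.
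\begin{enumerate}[{\rm(i)}]
\item $\|x\|_{E,\Sigma}\lesssim\|x\|_{\h_E}\lesssim\|x\|_{E,\cap}$.
\item If $E\in\Int(L_1,L_2)$, then $\|x\|_{\h_E}\simeq_E\|x\|_{E,\Sigma}$. If $E\in\Int(L_2,L_\infty)$, then $\|x\|_{\h_E}\simeq_E\|x\|_{E,\cap}$.
\item The equivalence $\|x\|_E\simeq_E\|x\|_{E,\Sigma}$ holds if and only if $E\in\Int(L_1,L_2)$ and $p_E>1$. The equivalence $\|x\|_E\simeq_E\|x\|_{E,\cap}$ holds if and only if $E\in\Int(L_2,L_\infty)$ and $q_E<\infty$.
\end{enumerate}
\end{theorem}

The third theorem goes beyond Banach spaces.

\begin{theorem}\label{pointwise}
Every finite martingale $x$ in $L_2(\M)+\M$ satisfies
\[
\mu_{13t}(x)\lesssim G\rho_x(t)+T\rho_x(t),\qquad t>0 .
\]
Let $E,F$ be symmetric quasi-Banach function spaces. If $\|T\|_{E\to F}<\infty$, then $\|x\|_F\lesssim_{E,F}\|x\|_{E,\cap}$ for all such $x$. The converse holds if $F$ has the Fatou property. For $E=F$, the condition on $T$ means that $q_E<\infty$.
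\end{theorem}

\subsection{Proof of Theorem~\ref{main}}
The proof has four parts. Parts~I and~II prove (i) and (ii), which imply the upper bounds in (iii). Parts~III and~IV prove the lower bounds. The final assertion then follows from Boyd's theorem and the inequality $Tf\le2Sf$, since for nontrivial Boyd indices every bounded $E(\M)$-martingale comes from an operator in $E(\M)$ \cite[Section~2.3]{RW}.

\medskip
\noindent\textbf{Part I.} Let $w$ be an $r$-block. By \eqref{h1}, $\|w\|_1\lesssim r$. Lemma~\ref{bennett} and \eqref{layer} give $\mu(w)\lesssim1+T\chi_{(0,r)}$. By \eqref{lowT}, $\int_0^tT\chi_{(0,r)}\gtrsim\min\{t,r\}$. Using the pointwise bound for $t\le r$ and the $L_1$-bound for $t>r$, we obtain
\[
\mu(w)\sm C\,T\chi_{(0,r)} .
\]
Lemmas~\ref{blocks} and~\ref{ops}(ii) now give (i) for elementary $x$.

In general, fix $n$ and a projection $e_0\in\M_1$ of finite trace. Put $z=e_0x_ne_0$, so that $k_z\sm k_x$. Choose $z^m\in e_0\M_ne_0$ converging to $z$ in $L_1$, hence in $\h_1$. By Lemma~\ref{ops}(ii),
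\[
\int_0^t\mu(z^m)\lesssim\int_0^tTk_{z^m}\le\int_0^tTk_x+\|z^m-z\|_{\h_1}.
\]
Let $m\to\infty$ and then $e_0\uparrow1$. \qed

\medskip
\noindent\textbf{Part II.} We first note that, for elementary $z$ and $1<p<\infty$,
\[
K(z,t)\lesssim t^{1/p'}\|z\|_{\h_p}.
\]
For $p\ge2$, this follows from $k_z\sm C\rho_z$ and H\"older's inequality. For $p<2$, let $y$ be one of the three terms in a decomposition of $z$, with corresponding function $\sigma$. Corollary~\ref{kest} and \eqref{holm} give
\[
K(y,t)\lesssim\int_0^t\sigma+\Big(t\int_t^\infty\sigma^2\Big)^{1/2}\le2t^{1/p'}\|\sigma\|_p,
\]
where we used $\sigma(t)\le t^{-1/p}\|\sigma\|_p$. Summing the three terms proves the estimate.

By \eqref{orders} and density, whenever $p_0\le\max\{p,p'\}<\infty$,
\[
K(z,t)\lesssim\max\{p,p'\}\,t^{1/p'}\|z\|_p,\qquad z\in L_p(\M).
\]
Suppose that $\|z\|_\infty\le1$ and $\rk z\le r$. Choose $p=p_0+\log(r/t)$ if $t\le r$, and $p'=p_0+\log(t/r)$ if $t>r$. Since $S\chi_{(0,r)}(s)=\log(1+r/s)$, we get
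\[
K(z,t)\lesssim\min\{t,r\}\big(1+|\log(t/r)|\big)\simeq\int_0^tS\chi_{(0,r)} .
\]

Now let $x$ be as in (ii). Put $x^j=x\chi_{(2^j,2^{j+1}]}(|x|)$ and $r_j=\tau(\chi_{(2^j,\infty)}(|x|))$, which is finite. Then $x=\sum_{j\in\mathbb Z}x^j$ in $L_1(\M)+\M$, and $\sum_j2^j\chi_{(0,r_j)}\le2\mu(x)$. Hence
\[
\sum_jK(x^j,t)\lesssim\int_0^tS\mu(x)<\infty .
\]
The series therefore converges to $x$ in $\h_1+\h_\infty$, and (ii) follows. \qed

\medskip
\noindent\textbf{Part III.} The extremal martingales for $T$ consist of successive, approximately Poissonian runs. Each run is started only where the preceding one was unusually large.

\begin{proposition}\label{sharp}
Let $f\ge0$ be a decreasing step function with finitely many values and bounded support, and let $\varepsilon>0$. There is an elementary martingale $x$ on a commutative algebra such that
\[
\rho_x\le2D_2f\qquad\text{and}\qquad Tf(t)\lesssim\mu_{t/C}(x)\quad\text{for all }t\ge64\varepsilon .
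\]
\end{proposition}

\begin{proof}
Assume $f\ne0$. For $8^i\le s<8^{i+1}$, let $g(s)$ be the largest power of $2$ not exceeding $f(8^{i+1})$, or $0$ if this value is $0$. Then $g\le f$ and $f(8s)\le2g(s)$. We can write $g=\max_{1\le j\le J}\lambda_j\chi_{(0,t_j)}$, where $\lambda_{j+1}\ge2\lambda_j$ and $t_1>\dots>t_J$ are powers of $8$.

Let $\xi_{j,\nu}$, $j\le J$, $\nu\le m$, be independent variables equal to each of $\pm1$ with probability $1/(2m)$, and to $0$ otherwise. Put $X_j=\sum_\nu\xi_{j,\nu}$. For $1\le l\le m$,
\[
\mathbb P(X_j\ge l)\ge\binom ml(2m)^{-l}(1-1/m)^{m-l}\ge\ee^{-1}(2l)^{-l}.
\]
Given $0<u\le1/6$, the largest $l$ with $\ee^{-1}(2l)^{-l}\ge u$ satisfies $l\ge1$ and $l\gtrsim\psi(\log(1/u))$. So there is an absolute $c_0>0$ such that, for any $u_0>0$ and all large $m$,
\begin{equation}\label{poisson}
\mathbb P\big(X_j\ge c_0\psi(\log(1/u))\big)\ge u,\qquad u_0\le u\le1/6 .
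\end{equation}
Fix such an $m$ for $u_0=\min\{t_J,\varepsilon\}/(6t_1)$.

Let $\Omega_1$ be the product of $(0,t_1)$ with the underlying probability space. The filtration starts with $L_\infty(0,t_1)$ and reveals the $\xi_{j,\nu}$ in lexicographic order. Put $L_j=\log(t_j/t_{j+1})$. Using \eqref{poisson} and the absence of atoms, choose inductively
\[
\Omega_{j+1}\subset\Omega_j\cap\{X_j\ge c_0\psi(L_j)\},\qquad j<J,
\]
of measure $t_{j+1}$ and measurable at the end of the $j$-th run. Set $\Omega_{J+1}=\emptyset$ and
\[
x=\sum_j\lambda_jX_j\chi_{\Omega_j}.
\]
Then $s_c(x)^2=s_r(x)^2=\sum_j\lambda_j^2\chi_{\Omega_j}$, and $|dx|$ takes the value $\lambda_j$ on a set of measure $t_j$. Hence $\rho_x\le2D_2g$.

Let $t\in[\varepsilon,t_1]$ be a power of $8$, and let $i$ be the largest index with $t_i\ge t$. Put $L_j'=L_j$ for $j<i$ and $L_i'=\log(t_i/t)$. By \eqref{poisson} with $u=t/(6t_i)$, the set
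\[
(\Omega_i\setminus\Omega_{i+1})\cap\{X_i\ge c_0\psi(L_i')\}
\]
has measure at least $t/6-t/8=t/24$. On this set, $x\ge c_0\sum_{l\le i}\lambda_l\psi(L_l')$. On the other hand, the subadditivity of $\psi$ gives
\[
Tg(t)\le\sum_{j\le i}\lambda_j\psi(\log(t_j/t))\le\sum_{j\le i}\lambda_j\sum_{l=j}^i\psi(L_l')\le2\sum_{l\le i}\lambda_l\psi(L_l').
\]
Thus $Tg(t)\lesssim\mu_{t/25}(x)$. Since $Tg$ is decreasing and vanishes beyond $t_1$, we get $Tg(t)\lesssim\mu_{t/200}(x)$ for all $t\ge8\varepsilon$. Finally, $Tf(8t)\le2Tg(t)$.
\end{proof}

For $f$ and $x$ as in the proposition, Corollary~\ref{kest} yields
\[
\|\chi_{(64\varepsilon,\infty)}Tf\|_F\lesssim\|x\|_F\le\alpha(E,F)\|k_x\|_E\lesssim\alpha(E,F)\|f\|_E .
\]
By the Fatou property we may let $\varepsilon\to0$, and then let $f$ increase to an arbitrary nonnegative decreasing function in $E$. Hence $\|T\|_{E\to F}\lesssim\alpha(E,F)$. \qed

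\medskip
\noindent\textbf{Part IV.} We use the triangular truncation, whose connection with the Calder\'on operator is known \cite{STZ}. The estimate we need can be computed directly.

Let $\M=\mathbb M_n$ with the trace $\delta\operatorname{Tr}$, and let $\M_k=\mathbb M_k\oplus\ell_\infty^{n-k}$. For $k\ge2$, the difference $dx_k$ consists of the entries of $x$ in positions $(k,j)$ and $(j,k)$ with $j<k$. So $|dx_k|^2$ and $|dx_k^*|^2$ belong to $\M_{k-1}$ and commute with $e_{kk}$. The strictly lower triangular part of $x$ is $Lx=\sum_{k\ge2}e_{kk}dx_k$. It satisfies
\[
|Lx|^2\le s_c(x)^2,\qquad\|Lx\|_1\le\sum_{k\ge2}\|e_{kk}dx_k\|_1\le\min\{\|s_r(x)\|_1,\|dx\|_1\}.
\]
For the row bound we used that the operators $e_{kk}|dx_k^*|^2e_{kk}$ have orthogonal supports and that their sum is at most $s_r(x)^2$. Thus $L$ is a contraction from $\h_1$ to $L_1$ and from $\h_\infty$ to $L_\infty$. Consequently
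\begin{equation}\label{tri}
\mu(Lx)\sm k_x .
\end{equation}

Let $n=8m$ and $\omega=\ee^{2\pi\mathrm i/n}$. Consider the orthonormal basis $\zeta_l=n^{-1/2}(\omega^{al})_{a=1}^n$, and let $Q_l$ be the projection onto $\mathbb C\zeta_l$. For $1\le l\le m$ and $0\le j<m$,
\[
\langle(LQ_l)\zeta_{-j},\zeta_{-j}\rangle=\frac1{n^2}\sum_{d=1}^{n-1}(n-d)\omega^{d(l+j)}=\frac1n\Big(\frac1{1-\omega^{l+j}}-1\Big).
\]
The imaginary part is $\frac1{2n}\cot\frac{\pi(l+j)}n$, which is at least $\frac1{8(l+j)}$.

Let $f\in E$ be nonnegative and decreasing, and put $x=\sum_{l=1}^mf(l\delta)Q_l$. Then $\mu(x)\le f$. For $j\delta\le t<(j+1)\delta$ with $0\le j<m$,
\[
8\,|\langle(Lx)\zeta_{-j},\zeta_{-j}\rangle|\ge\sum_{l=1}^m\frac{f(l\delta)}{l+j}\ge\int_\delta^{m\delta}\frac{f(s)}{s+t}\,ds .
\]
The diagonal of a matrix in an orthonormal basis is submajorized by the matrix. So \eqref{tri} gives
\[
\Big\|\chi_{(0,m\delta)}\int_\delta^{m\delta}\frac{f(s)}{s+\cdot}\,ds\Big\|_F\le8\|k_x\|_F\le8\beta(E,F)\|f\|_E .
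\]
Let $\delta\downarrow0$ and $m\delta\uparrow\infty$. The Fatou property gives $\|S\|_{E\to F}\le8\beta(E,F)$. \qed

\subsection{Proof of Theorem~\ref{closed}}
Assertion (i) follows from Lemma~\ref{split} and Corollary~\ref{kest}. If $E\in\Int(L_1,L_2)$, apply Corollary~\ref{kest} and Sparr's theorem to each term of a decomposition of $x$. This gives $\|x\|_{\h_E}\lesssim_E\|x\|_{E,\Sigma}$.

Let $E\in\Int(L_2,L_\infty)$. Write $x=\sum_j\lambda_jw^j$ as in Lemma~\ref{blocks}, and put $g=\sum_j\lambda_j\chi_{(0,r_j)}$. Fix $t>0$ and let $x'=\sum_{r_j\le t}\lambda_jw^j$. Then $\|x-x'\|_{\h_\infty}\le g(t)$ and $k_{x'}\sm g\chi_{(0,t)}$. By Theorem~\ref{main}(i) and Lemma~\ref{ops}(ii), $\|x'\|_2\lesssim\|g\chi_{(0,t)}\|_2$. Therefore
\[
\int_0^t\rho_x^2\lesssim\|x'\|_2^2+tg(t)^2\lesssim\int_0^tg^2\lesssim\int_0^tk_x^2 .
\]
By \eqref{holm} and Sparr's theorem, $\|\rho_x\|_E\lesssim_E\|k_x\|_E$. This proves (ii).

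The two interpolation conditions imply $q_E\le2$ and $p_E\ge2$ respectively. In view of (ii) and Theorem~\ref{main}, it remains to show that each equivalence in (iii) forces the corresponding interpolation condition.

Let $\mathcal D$ be the expectation of $B(\ell_2)\overline\otimes L_\infty(0,1)$ onto $\ell_\infty\overline\otimes L_\infty(0,1)$. Cadilhac \cite[Theorems~1.4 and~4.1]{Ca2} proved the following. If $\|z\|_E\lesssim_E\|\mathcal D(z^2)^{1/2}\|_E$ for all positive $z$ in this algebra, then the symmetric space $E$ belongs to $\Int(L_1,L_2)$. If the reverse inequality holds, then $E\in\Int(L_2,L_\infty)$. By the Fatou property, it suffices to test $z\in\mathbb M_n\otimes L_\infty(0,1)$. Let $\epsilon$ be an independent random sign, take the diagonal algebra as $\M_1$, and consider the martingale $x_1=0$, $x_2=z\otimes\epsilon$. Then
\[
\|x\|_E=\|z\|_E,\qquad\|x\|_{E,\Sigma}\le\|\mathcal D(z^2)^{1/2}\|_E\le\|x\|_{E,\cap}.
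\]
This gives the required inequality in each case. \qed

\subsection{Proof of Theorem~\ref{pointwise}}
Suppose first that $x$ is elementary. Fix $t>0$, and put
\[
g=G\rho_x,\qquad d_j=|\{g\ge2^j\}|,\qquad t_j=t+d_j\qquad(j\in\mathbb Z).
\]
Since $g(t_j)<2^j$, Proposition~\ref{trunc} applies to the pair $(t_j,2^j)$. Call the resulting martingale $y^j$.

Let $m$ be any integer with $g(t)<2^m$. Then $t_m\le2t$, and Proposition~\ref{trunc}(iii) gives
\begin{equation}\label{top}
\mu_{11t}(x-y^m)\le\mu_t(z')\le t^{-1/2}\|z'\|_2\lesssim2^m .
\end{equation}
Put $w^j=y^j-y^{j-1}$. As $\|y^j\|_\infty\le3N2^j$, we have $y^m=\sum_{j\le m}w^j$ in operator norm. By Proposition~\ref{trunc}, $\|w^j\|_{\h_\infty}\le5\cdot2^j$. Moreover, $w^j$ is the sum of an operator of rank at most $10t_{j-1}$ and an operator of $L_2$-norm at most $4\cdot2^jt_{j-1}^{1/2}$. Lemma~\ref{bennett} and the subadditivity of $\psi$ give
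\[
\mu_{2^{j-m}t}(w^j)\lesssim2^j\Big(1+m-j+\psi\big(\log^+(d_{j-1}/t)\big)\Big),\qquad j\le m .
\]
We sum over $j\le m$, using $\sum_{j\le m}2^{j-m}t=2t$ and \eqref{layer}. This yields
\[
\mu_{2t}(y^m)\lesssim2^m+Tg(t).
\]
Add \eqref{top} and take the infimum over $m$. By Lemma~\ref{ops}(i),
\[
\mu_{13t}(x)\lesssim g(t)+Tg(t)\le2G\rho_x(t)+T\rho_x(t).
\]

Now let $x$ be a general finite martingale in $L_2(\M)+\M$. We have $\rho_{e_0xe_0}\le\rho_x$, and $\mu(e_0xe_0)\uparrow\mu(x)$ as $e_0\uparrow1$. So we may assume that $x\in L_2(e_0\M_Ne_0)$. Choose $x^k\in e_0\M_Ne_0$ converging to $x$ in $L_2$. Then $\rho_{x^k}\to\rho_x$ in $L_2(0,\infty)$. For $L_2$-convergence, $\mu_{13t}$ is lower semicontinuous, $f\mapsto Tf(t)$ is continuous, and
\[
f\mapsto Gf(t)=\inf_{0<p\le1}\Big(\frac1t\int_0^tf^p\Big)^{1/p}
\]
is upper semicontinuous. The inequality therefore passes to the limit.

Finally, Lemma~\ref{ops}(iii) and \eqref{lowT} give $\|G\rho_x\|_F\lesssim_F\|\rho_x\|_F\lesssim_F\|T\rho_x\|_F$. Thus $\|x\|_F\lesssim_F\|T\|_{E\to F}\|\rho_x\|_E$. The converse follows from Proposition~\ref{sharp} and the Fatou property, as in Part~III. The last assertion is Lemma~\ref{ops}(iii). \qed

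\section{Further remarks}

If $\M$ is commutative, the projection $P$ in Lemma~\ref{stop} is $\chi_{(\lambda^2,\infty)}(A)$. The hypothesis $G\sigma(t)<\lambda$ can then be weakened to $\sigma(t)<\lambda$. The preceding proof works with $g=\rho_x$ and, by \eqref{lowT}, gives
\[
\mu_{Ct}(x)\lesssim T\rho_x(t).
\]
By Proposition~\ref{sharp}, this is the optimal rearrangement inequality for classical martingales. It fails for matrices, even if $T$ is replaced by the larger dual Hardy operator.

\begin{proposition}\label{counter}
For every $\Lambda\ge1$, there are $t>0$ and a finite matrix valued dyadic martingale $x$ such that
\[
\mu_{\Lambda t}(x)>\Lambda\int_t^\infty\rho_x(s)\,\frac{ds}s .
\]
\end{proposition}

The idea is that rapidly growing predictable coefficients can agree with anticipating ones modulo a random subspace of small dimension. A similar mechanism underlies the example of Lai and Wei \cite{LW} on least squares estimates.

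\begin{proof}
Fix integers $M>\Lambda+1$ and $J\ge1$. Put $m_J=1$ and, for $j=J,\dots,1$,
\[
R_j=MJm_j,\qquad n_j=J^2m_j3^{4R_j},\qquad m_{j-1}=n_jm_j .
\]
Let $N$ be a common multiple of the $R_j$, and put $t=N/M$. Take independent random signs $\epsilon_{ij\nu}$ for $i\le N$, $j\le J$, $\nu\le n_j$. Define the $m_j\times m_{j-1}$ matrices
\[
Z_{ij}=I_{m_j}\otimes n_j^{-1/2}(\epsilon_{ij1},\dots,\epsilon_{ijn_j}).
\]
Let $Y_{i0}:(\mathbb C^{m_0})^N\to\mathbb C^{m_0}$ be the $i$-th coordinate map. Put
\[
Y_{ij}=Z_{ij}Y_{i,j-1},\qquad\eta_{ij}=Z_{iJ}\cdots Z_{i,j+1},\qquad\eta_{iJ}=1 .
\]
All these matrices are coisometries, and the $\eta_{ij}$ are row vectors. We have $\eta_{ij}Y_{ij}=Y_{iJ}$, and $Y_{ij}Y_{i'j}^*=0$ for $i\ne i'$.

Let $(\delta_l)$ be the standard basis of $\mathbb C^N$. For each $j$, cut $\{1,\dots,N\}$ into intervals of length $R_j$. If $i$ lies in the interval $I$, set
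\[
v_{ij}=-\sum_{l\in I,\ l<i}3^{i-l}\delta_l\eta_{lj},\qquad w_{ij}=\sum_{l\in I,\ l\ge i}3^{i-l}\delta_l\eta_{lj}.
\]
Then $\|v_{ij}\|\le3^{R_j}$. The range of $w_{ij}-v_{ij}=3^i\sum_{l\in I}3^{-l}\delta_l\eta_{lj}$ depends only on $(I,j)$ and has dimension at most $m_j$. Hence there is a random projection $P$ on $\mathbb C^N$, of corank at most $\sum_jm_jN/R_j=t$, such that $Pv_{ij}=Pw_{ij}$ for all $i,j$.

Define $x=\sum_{i,j}v_{ij}Y_{ij}$, completed with zeros to a square matrix, and use the trace $\mathbb E\otimes\operatorname{Tr}$. Reveal the signs in lexicographic order. The term $v_{ij}Z_{ij}Y_{i,j-1}$ is linear in $(\epsilon_{ij\nu})_\nu$ with predictable coefficients, so it is a sum of $n_j$ martingale differences. It follows that
\[
s_r(x)^2=\sum_{i,j}v_{ij}v_{ij}^*,\qquad s_c(x)^2=\sum_{i,j}n_j^{-1}Y_{i,j-1}^*(v_{ij}^*v_{ij}\otimes I_{n_j})Y_{i,j-1}.
\]
For fixed $j$, the terms of the last sum have orthogonal supports. Therefore
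\[
\|s_c(x)^2\|_2\le\sum_j\Big(\frac{Nm_j3^{4R_j}}{n_j}\Big)^{1/2}=\sqrt N,\qquad\|dx\|_4^4\le\sum_j\frac{Nm_j3^{4R_j}}{n_j}\le N .
\]

Group the terms of $w_{ij}$ according to $d=l-i$. For fixed $j$ and $d$, the block row $(\delta_{i+d}\eta_{i+d,j})_i$ is a contraction. So $\sum_iw_{ij}w_{ij}^*\le(3/2)^2$ and $Ps_r(x)^2P\le9J/4$. Thus $\mu_s(s_r(x))\le\frac32\sqrt J$ for $s\ge t$, and this function vanishes for $s\ge N$. By H\"older's inequality,
\begin{equation}\label{small}
\int_t^\infty\rho_x(s)\frac{ds}s\le3^{3/4}t^{-1/4}\Big(2+\frac32\sqrt J\Big)N^{1/4}\le8M^{1/4}\sqrt J .
\end{equation}

On the other hand, $Px=P\tilde x$, where
\[
\tilde x=\sum_{i,j}w_{ij}Y_{ij}=J\sum_i\delta_iY_{iJ}+\sum_j\sum_{d\ge1}3^{-d}\sum_i\delta_{i+d}\eta_{i+d,j}Y_{ij}.
\]
The innermost sum runs over those $i$ that lie in the same interval as $i+d$, and it is a contraction. The operator $\sum_i\delta_iY_{iJ}$ is a coisometry. Hence $\tilde x\tilde x^*\ge(J/2)^2I_N$, and $\mu_s(x)\ge J/2$ for $s<N-t=(M-1)t$. In particular, $\mu_{\Lambda t}(x)\ge J/2$. Comparing this with \eqref{small} for large $J$ completes the proof.
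\end{proof}

The example shows that some dependence on the values of $\rho_x$ near $0$ is unavoidable. We do not claim that the geometric mean is the smallest possible term of this kind. By Lemma~\ref{ops}(iii), this question does not affect whether an inequality holds in a symmetric quasi-Banach space.

\begin{problem}
Find the smallest functional that can replace $G\rho_x(t)$ in Theorem~\ref{pointwise}.
\end{problem}

We next record a simultaneous decomposition. By Lemma~\ref{split} and Theorem~\ref{main}(ii), every elementary $x$ has a single decomposition $x=x^c+x^r+x^d$ such that, for all symmetric spaces $E$ and $F$,
\[
\|s_c(x^c)\|_F+\|s_r(x^r)\|_F+\|dx^d\|_F\lesssim\|S\|_{E\to F}\|x\|_E .
\]
For $E=F=L_p$ the constant is $O(p^2/(p-1))$ on the whole range $1<p<\infty$. The simultaneous decomposition of \cite[Section~2.3]{RW} covers $1<p<2$, with constants of order $(p-1)^{-2}$ near $1$ and $(2-p)^{-1}$ near $2$.

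Parts (i) and (ii) of Theorem~\ref{main} are submajorizations. The upper bounds in (iii) thus hold for all fully symmetric spaces, with or without the Fatou property.

We close with two examples. For $1\le p<\infty$, \eqref{layer} gives
\[
\|T\|_{L_p\to L_p}=\int_0^\infty\frac{\ee^{-v/p}}{\log(\ee+v)}\,dv\simeq\frac p{\log(1+p)},
\]
which is the order found in \cite{Hi,JOWZ}.

The second example concerns exponential Orlicz classes, where the Boyd indices are infinite. Let $\tau(1)=1$ and $\gamma\ge0$. Suppose that $x$ is a martingale with $\rho_x(t)\le\log^\gamma(\ee/t)$ on $(0,1)$. Since $\|dx\|_2=\|s_c(x)\|_2$, we have $\rho_x(t)\lesssim_\gamma t^{-1/2}$ for $t\ge1$. Theorem~\ref{pointwise} then gives
\[
\sup_n\mu_t(x_n)\lesssim_\gamma\frac{\log^{\gamma+1}(\ee/t)}{\log(\ee+\log(1/t))},\qquad0<t<1 .
\]
This order is optimal, by Proposition~\ref{sharp} and by \eqref{lowT} with $v=\frac12\log(1/t)$. For $\gamma=1/a>0$, it says that conditioned square functions and differences of class $\exp(L^a)$ produce martingales of class $\exp\big((L\log L)^{a/(a+1)}\big)$, and that no smaller Orlicz class will do.

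\end{document}
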